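\documentclass[twoside,amsmath,amssymb,11pt,nofootinbib]{revtex4}
\newcommand{\R}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\stmt}[2]{\medskip\noindent$\bullet$ \textbf{#1.} \textit{#2}\medskip}

\begin{document}

\title{{\bf A complete criterion for the BRST triviality of higher derivative sectors of integer spin}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the massive modes of a higher derivative theory can be removed by a BRST symmetry. For any local Poincar\'e invariant quadratic action of tensor fields in four dimensions, the obstruction is an integer at each real pole and a parity at each complex pole. We prove that there is no other obstruction, by a local and covariant factorization of the kinetic operator, and we find the least number of commuting partner fields that cancels it. The Abelian Lee-Wick sector turns out not to be trivial, contrary to an earlier proposal. Anticommuting fields can free a photon of its ghosts if and only if its polynomial form factor is a perfect square. For Lee-Wick electrodynamics, Lee-Wick Yang-Mills theory and quadratic gravity we construct nonlinear completions with the minimal number of partners, in which the higher derivative masses drop out of all observables to all orders.
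\end{abstract}
\maketitle

\section{Introduction to the Lee-Wick ghost problem}

Electrodynamics becomes softer in the ultraviolet when the Maxwell Lagrangian is replaced by
\begin{equation}
\mathcal L=-\frac14F_{\mu\nu}\,p(z)\,F^{\mu\nu},\qquad z\equiv-\Box,\qquad p(0)=1,
\label{LW}
\end{equation}
with $p$ a real polynomial. The choice $p=1-z/M^2$ is the model of Podolsky \cite{Pod} and of Lee and Wick (LW) \cite{LW}. The same device makes gravity renormalizable \cite{Stelle} and removes the quadratic divergences of the Standard Model \cite{GOW}. Its cost is a pole with negative residue or, with more derivatives, possibly a pair of complex poles \cite{MS}. One may try to exclude these states by a prescription for loop integrals \cite{CLOP,AP}. One may also hope that they are confined by the quartet mechanism \cite{KO}, as Faddeev-Popov ghosts are.

The second possibility was realized by Rivelles \cite{Riv} for actions that are perfect squares. After anticommuting fields are added, such an action has a BRST symmetry whose only physical state is the vacuum. He also noted that his transformation ceases to be nilpotent when the two masses differ. A sixth order scalar theory, in which one particle survives, was treated in \cite{KMP}, and the symmetry was related to Jordan blocks of the Hamiltonian in \cite{And}. In quadratic gravity, Kawasaki and Kimura \cite{KK} and recently Oda \cite{Oda} obtain a quartet by assuming that suitable bound states form. All these works concern particular actions, and we know of no general criterion.

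Fiorentini and Vasquez Otoya \cite{FV} proposed that the higher derivative sector of the Abelian LW model itself is cohomologically trivial. They gave two prescriptions, neither of which works as stated. The first puts $M^{-2}$ in a BRST doublet, following \cite{NP}. This requires $\partial S/\partial M^{-2}$ to be BRST exact, which it is not: $F_{\mu\nu}$ is invariant and its two-point function has a pole at $M^2$. The second uses a shift $A_\mu\to A_\mu+c_\mu$. For an independent vector ghost this shift does not preserve $(\partial_\mu F^{\mu\nu})^2$, and for $c_\mu=\partial_\mu c$ it does not act on the transverse massive modes. That these modes are inert under the ordinary BRST charge is also seen in \cite{Thibes}. It remains to ask whether some other symmetry could do the job, in this model or in any other.

We answer this question for all local covariant quadratic actions of tensor fields, with arbitrary spins, mixings and number of derivatives. To each spin $j$ we attach an integer $\sigma_j(\lambda)$ at every real pole $z=\lambda\neq0$, and a parity $\nu_j(\lambda)$ at every complex pole. Our main result, Theorem 5, says that anticommuting fields can make the massive sector trivial \emph{if and only if} these numbers vanish. It also says when they can make that sector ghost-free, and exactly how many commuting partners are needed otherwise. For the LW model one Proca field is necessary and sufficient. With that field added, the conclusion sought in \cite{FV} becomes true. We prove it with matter couplings, and also for the non-Abelian and gravitational theories.

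Several ingredients are classical. A quartet is known to contain commuting states of both signs of the norm \cite{KO}. For symmetric matrices in one variable, our invariants are the residue invariants of the theory of Witt groups \cite{MH}, and factorization theorems for such matrices can be found in \cite{GLR}. The BRST symmetry attached to a change of variables is familiar from the equivalence theorem \cite{ET}. The difficulty here is locality, since a factorization performed spin by spin contains inverse powers of $\Box$. We remove them using the stable triviality of equivariant vector bundles, due to Bass and Haboush \cite{BH}.

Section \ref{count} defines the invariants, and Section \ref{obstr} shows that no BRST symmetry can change them. Section \ref{triv} proves the factorization and the criterion. Section \ref{apps} applies the criterion to electrodynamics and gravity, and Section \ref{inter} treats interactions. Our conclusions and three technical appendices follow.

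\section{Counting the massive degrees of freedom}
\label{count}

We use the signature $(+,-,-,-)$. Let $\phi$ collect finitely many real commuting tensor fields, with values in a representation $E$ of the connected Lorentz group, and let
\begin{equation}
S=\frac12\int d^4x\;\phi\cdot K\phi,\qquad K^\dagger=K,\qquad \det K\not\equiv0 .
\end{equation}
Here $K$ is Lorentz covariant and $\dagger$ is transposition combined with $\partial\to-\partial$. We assume that $K$ is \emph{local}, meaning that its entries lie in the polynomial ring $\R=\mathbb R[\partial_\mu]$. In a gauge theory, $K$ is taken after a covariant gauge fixing and includes the Nakanishi-Lautrup fields. We also write
\begin{equation}
\R'=\R[1/z],\qquad \Lambda=\mathbb R[z,1/z].
\end{equation}

Massive modes can be examined at rest, where $\partial=(\tau,0,0,0)$ and $z=-\tau^2$. Under rotations $E=\bigoplus_jD_j\otimes E_j$, with $D_j$ the real representation of spin $j$. Let $T(\tau)$ act as $1$ on tensors of even rank and as $\tau$ on tensors of odd rank. For a covariant operator $O$ from fields to fields, and for a covariant bilinear form such as $K$, define the blocks
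\begin{equation}
O_j=T(\tau)^{-1}O(\tau)T(\tau)\big|_{E_j},\qquad
K_j=T(-\tau)^{T}K(\tau)T(\tau)\big|_{E_j}.
\label{blocks}
\end{equation}
The following is a precise form of the spin projector calculus \cite{SvN}. It is proved in Appendix \ref{appA}.

\stmt{Lemma 1}{The blocks are matrices over $\Lambda$. Every family of such matrices comes from exactly one covariant operator, or form, with coefficients in $\R'$. Products correspond to products, $O^\dagger K$ corresponds to $O_j^TK_j$, and $K^\dagger$ corresponds to $K_j^T$.}

For real frequency $\omega=i\tau$, the real symmetric matrix $K_j(\omega^2)$ is congruent to the Hermitian kinetic matrix of spin $j$. An ordinary scalar has $K_0=z-m^2$.

One-particle states are created by sources $u\in\Lambda^n$, where $n=\dim E_j$. Sources proportional to the field equations create nothing, and the scalar product is read from the poles of the propagator. The space of massive states of spin $j$ is therefore
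\begin{equation}
\mathcal M_j(K)=\Lambda^n/K_j\Lambda^n,\qquad
\langle u,v\rangle=\sum_{\lambda\in\mathbb C\setminus\{0\}}\mathop{\rm Res}_{z=\lambda}\;u^TK_j^{-1}v .
\label{states}
\end{equation}
This is a real vector space, with one dimension for each multiplet. Its dimension is the number of nonzero roots of $\det K_j$, counted with multiplicity. The form is nondegenerate: if $\langle u,v\rangle=0$ for all $v$, then $K_j^{-1}u$ has no poles away from the origin, so $u\in K_j\Lambda^n$. Multiplication by $z$ is the squared mass, and it is self-adjoint. We call such a space \emph{ghost-free} if the form is positive definite and $z$ has positive spectrum. Tachyons and complex masses are thus excluded along with negative norms.

For real $\lambda\ne0$, let $\sigma_j(\lambda)$ be the signature of the form on the generalized eigenspace $z=\lambda$, that is, the number of positive directions minus the number of negative ones. For ${\rm Im}\,\lambda>0$, let $\nu_j(\lambda)$ be the complex dimension of that eigenspace modulo two. These \emph{invariants} are computed by
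\begin{equation}
\sigma_j(\lambda)=\tfrac12\big[{\rm sig}\,K_j(\lambda+0)-{\rm sig}\,K_j(\lambda-0)\big],\qquad
\nu_j(\lambda)={\rm ord}_\lambda\det K_j\ \ ({\rm mod}\ 2).
\label{inv}
\end{equation}
To see this, diagonalize $K_j$ by a congruence that is regular and invertible at $\lambda$. This is done by completing squares, starting from an entry of lowest order. A diagonal entry $c(z)(z-\lambda)^k$ with $c(\lambda)\ne0$ contributes $k$ states. In the basis $(z-\lambda)^i$ their Gram matrix is anti-triangular, with $1/c(\lambda)$ on the anti-diagonal. For real $\lambda$ its signature is zero for even $k$ and ${\rm sign}\,c(\lambda)$ for odd $k$, which gives (\ref{inv}).

By (\ref{inv}), the invariants are additive under direct sums and are unchanged by any congruence of $K_j$ that is rational in $z$. We also need their behaviour when null states are removed. A subspace is called isotropic if the form vanishes on it identically.

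\stmt{Lemma 2}{Let $L\subset\mathcal M_j$ be isotropic and stable under $z$. Then $L^\perp/L$ has the same invariants as $\mathcal M_j$. If $L$ is maximal with these properties, $z$ is diagonalizable on $L^\perp/L$. This space then consists of $|\sigma_j(\lambda)|$ states with the sign of $\sigma_j(\lambda)$ at each real $\lambda$, and of one conjugate pair at each $\lambda$ with $\nu_j(\lambda)=1$.}

To prove this, complexify the form bilinearly. The generalized eigenspaces are mutually orthogonal, and $L$ splits along them. In each of them, passing to $L^\perp/L$ removes hyperbolic planes, which changes neither the signature nor the parity of the dimension.

Now let $L$ be maximal, so that $L^\perp/L$ has no nonzero stable isotropic subspace. Suppose $(z-\lambda)^k$, with $k\ge1$, is the highest nonzero power of $z-\lambda$ on a generalized eigenspace. Its image is stable, and it is isotropic because $2k>k$. Adding the complex conjugate subspace if necessary, we obtain a contradiction. Hence $z$ is diagonalizable. A null eigenvector is excluded in the same way. The real eigenspaces are therefore definite, and the complex ones have dimension at most one. This proves the lemma.

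We call the space obtained from a maximal $L$ the \emph{core} of $K$ in spin $j$. Its dimension, and the dimension of its ghost-free part, are
\begin{equation}
d_j=\sum_{\lambda\ {\rm real}}|\sigma_j(\lambda)|+2\,\#\{\lambda:\nu_j(\lambda)=1\},\qquad
d_j^{+}=\sum_{\lambda>0}\max\big(\sigma_j(\lambda),0\big).
\label{dj}
\end{equation}

\section{The obstruction to removing the ghosts}
\label{obstr}

We first say which extensions of the theory are allowed. A \emph{completion} of $K$ consists of the following data, all real, local and Lorentz covariant.\footnote{We omit the overall factors of $i$ that depend on the conjugation convention for Grassmann variables.}
\begin{enumerate}
\item Finitely many further commuting tensor fields may be added, provided the propagator of $\phi$ is unchanged. Let $\hat\phi$ denote all commuting fields, $\hat K$ their nondegenerate kinetic matrix, and $K^{\rm add}$ its diagonal block on the new fields. The requirement is that integrating out the new fields gives back $K$.
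\item There are finitely many anticommuting tensor fields $\chi$, with action $\frac12\int\chi\cdot G\chi$, where $G^\dagger=-G$ and $\det G\not\equiv0$. They include any Faddeev-Popov ghosts.
\item There is a linear symmetry $s\hat\phi=a\chi$, $s\chi=\beta\hat\phi$ of the total action, with $s^2$ proportional to the field equations.
\end{enumerate}
The number of \emph{partners} of spin $j$ is $\dim\mathcal M_j(K^{\rm add})$. This is the number of commuting massive multiplets that have been added. The completion is \emph{pure} if there are no partners, which still allows auxiliary fields.

We assume neither a ghost number, nor off-shell nilpotency, nor any relation between $s$ and gauge invariance. The cohomology in Fock space is the Fock space built on the one-particle cohomology \cite{KO}, so it suffices to study the latter.

\stmt{Proposition 3}{In any completion, the invariants of the commuting part of the massive cohomology are the sums of those of $K$ and of $K^{\rm add}$.}

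To prove this, note that invariance of the action means $\hat Ka+\beta^\dagger G=0$. In blocks this reads
\begin{equation}
\hat K_ja_j=-\beta_j^TG_j,\qquad\hbox{or equivalently}\qquad a_j^T\hat K_j=G_j\beta_j .
\label{ward}
\end{equation}
Define $\mathcal M_j(G)$ as in (\ref{states}). Its form is antisymmetric and nondegenerate. By (\ref{ward}), $s$ acts on states through the well defined maps
\[
a_j^T:\mathcal M_j(\hat K)\to\mathcal M_j(G),\qquad
\beta_j^T:\mathcal M_j(G)\to\mathcal M_j(\hat K),
\]
which commute with $z$. Since $a_jG_j^{-1}=-\hat K_j^{-1}\beta_j^T$, they satisfy
\begin{equation}
\langle a_j^Tu,w\rangle=-\langle u,\beta_j^Tw\rangle .
\end{equation}
Let $L$ be the image of $\beta_j^T$, that is, the space of exact commuting states. The last equation shows that the closed commuting states are precisely $L^\perp$. Nilpotency gives $L\subset L^\perp$, so the commuting cohomology is $L^\perp/L$. By Lemma 2 it has the invariants of $\hat K$. Finally, integrating out the new fields is a rational congruence between $\hat K_j$ and $K_j\oplus K_j^{\rm add}$. The proposition follows.

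The obstruction also applies to an interacting local theory expanded about a vacuum invariant under $s$ and the Poincar\'e group. Indeed, the quadratic action is then invariant under the linear part of $s$.

\section{BRST triviality from a local factorization}
\label{triv}

We now show that everything outside the core can be removed.

\stmt{Theorem 4}{For every $K$ there are auxiliary tensor fields $y$, with a constant nondegenerate kinetic matrix $K_y$, and local covariant operators $U$ and $H=H^\dagger$, such that
\begin{equation}
K\oplus K_y=U^\dagger HU,\qquad U\big|_{\partial=0}=1,
\label{fact}
\end{equation}
and $\mathcal M_j(H)$ is the core of $K$ for every $j$.}

Since $\det U$ is a Lorentz invariant polynomial, it is a polynomial in $z$, and it equals $1$ at $z=0$. Thus $U$ is invertible on the light cone, and $H$ has the same massless modes as $K$. The proof has three steps.

\emph{Step 1: a nonlocal factorization.} For each $j$, choose a maximal stable isotropic subspace $L_j\subset\mathcal M_j(K)$. The ring $\Lambda$ is a principal ideal domain. Hence the preimage of $L_j$ in $\Lambda^n$ is $N_j\Lambda^n$ for a square matrix $N_j$. This preimage contains $K_j\Lambda^n$, so $K_j=N_jU'_j$ with $U'_j$ a matrix over $\Lambda$. Put
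\begin{equation}
H'_j=N_j^TK_j^{-1}N_j .
\end{equation}
Isotropy says that the sum of residues of $f(z)H'_j$ at nonzero poles vanishes for every $f\in\Lambda$. Therefore $H'_j$ has no such poles, and it is a symmetric matrix over $\Lambda$. The definitions give
\begin{equation}
K_j=U_j'^TH'_jU'_j,\qquad N_j=U_j'^TH'_j,\qquad N_j^TK_j^{-1}=(U_j'^T)^{-1}.
\end{equation}
By the third identity, the preimage of $L_j^\perp$ is $U_j'^T\Lambda^n$. By the second, $w\mapsto U_j'^Tw$ identifies $\mathcal M_j(H')$ with $L_j^\perp/L_j$. By the first, this map preserves the form. Lemma 1 now gives covariant $U'$ and $H'$ with $K=U'^\dagger H'U'$. Their coefficients lie in $\R'$, so they may contain $1/\Box$.

\emph{Step 2: gluing at the light cone.} The determinant of $U'$ is Lorentz invariant, so it equals $z^k\delta(z)$, with $k$ an integer and $\delta$ a polynomial such that $\delta(0)\neq0$. Inside $\R[1/(z\delta)]\otimes E$, consider the $\R$-module
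\begin{equation}
\PP=U'^{-1}(\R'\otimes E)\ \cap\ \big(\R[1/\delta]\otimes E\big).
\end{equation}
It contains $\R\otimes E$ and is stable under the Lorentz group. Localization commutes with finite intersections, and $U'$ is invertible once both $z$ and $\delta$ are inverted. Hence
\begin{equation}
\PP[1/z]=U'^{-1}(\R'\otimes E),\qquad \PP[1/\delta]=\R[1/\delta]\otimes E .
\label{loc}
\end{equation}
Both modules are free of finite rank, and $z$ and $\delta$ generate the unit ideal. So $\PP$ is finitely generated and projective.

For $f,g\in\PP$, the expression
\begin{equation}
f^\dagger Kg=(U'f)^\dagger H'(U'g)
\end{equation}
lies in $\R[1/\delta]$, by its left side, and in $\R[1/z]$, by its right side. It therefore lies in $\R$. In other words, $K$ extends to $\PP$ without acquiring any denominators.

\emph{Step 3: auxiliary fields.} By Appendix \ref{appB}, there are tensor representations $E_y$ and $\tilde E$ and a Lorentz covariant isomorphism of $\R$-modules
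\begin{equation}
\PP\oplus(\R\otimes E_y)\cong\R\otimes\tilde E .
\label{stable}
\end{equation}
Choose a nondegenerate invariant symmetric form $K_y$ on $E_y$; every tensor representation has one. Transport $K\oplus K_y$ through (\ref{stable}). By Step 2, the result is a local covariant matrix $H=H^\dagger$ on $\tilde E$. The inclusion $\R\otimes E\subset\PP$ becomes a local covariant operator $U$ from $E\oplus E_y$ to $\tilde E$, and $K\oplus K_y=U^\dagger HU$.

By the second equation in (\ref{loc}), $U$ is invertible at $\partial=0$. We use its value there to identify $\tilde E$ with $E\oplus E_y$. By the first equation in (\ref{loc}), $H$ is congruent to $H'\oplus K_y$ through a matrix invertible over $\R'$. Hence $\mathcal M_j(H)\cong\mathcal M_j(H')$ is the core, and Theorem 4 is proved.

The factorization gives the symmetry directly. Put $\Phi=(\phi,y)$. Introduce commuting fields $B,b$ and anticommuting fields $c,\bar c$ of the same tensor type as $\Phi$, with
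\begin{equation}
s\Phi=c,\qquad s\bar c=b,\qquad sc=sb=sB=0,
\label{s}
\end{equation}
and take
\begin{equation}
\hat S=\int d^4x\Big[\tfrac12B\cdot HB+s\big(\bar c\cdot(U\Phi-B)\big)\Big]
=\int d^4x\Big[\tfrac12B\cdot HB+b\cdot(U\Phi-B)-\bar c\cdot Uc\Big].
\label{hatS}
\end{equation}
The fields $b$, $B$ and $y$ can be eliminated algebraically, in this order, and by (\ref{fact}) this returns $K$. We thus have a pure completion, with $s^2=0$ off shell.

To compute its cohomology, let $X$ be the module of all local linear expressions in the fields, and let $I\subset X$ be generated by the field equations. In $X$, all fields except $B$ form doublets, so the cohomology of $X$ is freely generated by $B$. The module $I$ is freely generated by
\begin{equation}
U\Phi-B\ \stackrel{s}{\longmapsto}\ Uc,\qquad
U^\dagger\bar c\ \stackrel{s}{\longmapsto}\ U^\dagger b,\qquad HB-b .
\end{equation}
Its cohomology is freely generated by the last expression, which equals $HB$ up to an exact term of $X$. Since $\det H\not\equiv0$, the induced map from the cohomology of $I$ to that of $X$ is injective. The long exact sequence then shows that the cohomology of $X/I$ is generated by $B$, subject only to $HB=0$. The same argument applies to each block over $\Lambda$. The propagator of $B$ is $U(U^\dagger HU)^{-1}U^\dagger=H^{-1}$. Hence the massive cohomology is $\mathcal M_j(H)$, with its own scalar product, and it has no anticommuting part.

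This construction is compatible with ordinary gauge symmetry. In the Lorenz or de Donder gauge, the Faddeev-Popov ghosts carry only massless modes. The fields $c,\bar c$ carry only massive ones. A map commuting with $z$ cannot connect the two kinds. After $b$, $B$ and $y$ are eliminated, $s$ and the usual BRST differential therefore annihilate each other on shell. Their sum is nilpotent on shell, and its cohomology is the usual massless one together with the core.

We can now state the criterion.

\stmt{Theorem 5}{Let $K$ be any local covariant nondegenerate kinetic operator for commuting tensor fields.\\
(a) There is a pure completion, nilpotent off shell, whose massive cohomology is exactly the core. No pure completion has a smaller massive cohomology.\\
(b) A pure completion with no massive cohomology exists if and only if all $\sigma_j$ and $\nu_j$ vanish.\\
(c) A pure completion with ghost-free massive cohomology exists if and only if, for all $j$,
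\begin{equation}
\sigma_j(\lambda)\ge0\ \ (\lambda>0),\qquad \sigma_j(\lambda)=0\ \ (\lambda<0),\qquad \nu_j(\lambda)=0\ \ ({\rm Im}\,\lambda>0).
\label{crit}
\end{equation}
(d) In general, the least number of partners of spin $j$ is $d_j$ if the massive cohomology is to vanish, and $d_j-d_j^+$ if it is to be ghost-free. These minima are attained for all $j$ simultaneously.}

To prove this, observe that any space with the invariants $\sigma_j,\nu_j$ has dimension at least $d_j$, and that a ghost-free space obeys (\ref{crit}). Parts (a), (b) and (c) then follow from Proposition 3 and the completion (\ref{hatS}).

For (d), Proposition 3 shows that vanishing cohomology requires $K^{\rm add}$ to have the invariants $-\sigma_j$ and $\nu_j$. This takes at least $d_j$ multiplets. Ghost-freedom requires the same at negative and complex $\lambda$, and at least $-\sigma_j(\lambda)$ multiplets at each positive $\lambda$ where $\sigma_j(\lambda)<0$. This takes at least $d_j-d_j^+$ multiplets. Conversely, Appendix \ref{appC} gives a local action for a single multiplet of any spin, any real $\lambda\neq0$ and either sign, and for a single conjugate pair. These actions have no other modes. Add the required ones to $K$ and apply (a) to the direct sum. This completes the proof.

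\section{Lee-Wick electrodynamics and higher derivative gravity}
\label{apps}

Consider $N$ copies of (\ref{LW}). For each of them take a gauge fixing term
\[
\ell\,\Gamma(z)\,\partial\!\cdot\!A+\tfrac12\alpha\ell^2,
\]
with multiplier $\ell$ and any nonzero polynomial $\Gamma$. The gauge of \cite{FV} has $\Gamma=p$. For one copy, the blocks are
\begin{equation}
K_1=z^2p(z),\qquad K_0=\begin{pmatrix}0&\gamma\\ \gamma&\alpha\end{pmatrix},\qquad\gamma=\pm z\Gamma(z).
\end{equation}
The block $K_0$ has signature zero wherever $\gamma\neq0$, and its determinant is $-\gamma^2$. So it has no invariants. For spin one, $\sigma_1=\pm N$ at the real roots of $p$ of odd order, and $\sigma_1=0$ at the other real roots. Since $p(0)=1$, the smallest positive root of odd order has $\sigma_1=-N$. At a complex root, $\nu_1=N\,{\rm ord}_\lambda p$ modulo two. Theorem 5 gives the following.

\stmt{Corollary 6}{For odd $N$, a pure ghost-free completion exists if and only if $p$ is the square of a real polynomial. For even $N$, one exists if and only if $p\ge0$ on the real axis. In either case, the massive sector can then be removed entirely.}

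The LW model has $\sigma_1(M^2)=-1$. No choice of gauge fixing of the above form, of anticommuting fields, or of local covariant nilpotent symmetry removes its ghost. One partner of spin one, mass $M$ and positive norm is necessary, and it is also sufficient.

The parity invariant has a less familiar effect. Take $r=1-z/\lambda$ with $\lambda$ nonreal, and let $p=r\bar r$, where the bar conjugates the coefficients. One such photon cannot be cured, but two can. If $J$ is the antisymmetric $2\times2$ matrix with $J^2=-1$, then
\begin{equation}
U={\rm Re}\,r+J\,{\rm Im}\,r\qquad\hbox{satisfies}\qquad U^TU=p .
\end{equation}
Here the massive poles of the propagator are simple. Jordan blocks are therefore not needed for a symmetry of the type found in \cite{Riv}.

Next consider a local metric theory that admits flat space and has an Einstein term of the usual sign. In terms of the standard spin projectors, its quadratic action is a positive multiple of
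\begin{equation}
h\cdot z\big[p_2(z)\Pi_2-2p_0(z)\Pi_{0s}\big]h,\qquad p_2(0)=p_0(0)=1,
\end{equation}
with polynomials $p_2$ and $p_0$. Impose the de Donder condition with a multiplier. At rest, $h_{0\mu}$ appears only in the multiplier term. After a shift of $h_{00}$ by the spatial trace, it forms with the multiplier a block without massive modes. The remaining blocks are positive multiples of $zp_2$ and $-zp_0$. Along the positive axis, the successive sign changes of the first give $\sigma_2=-1,+1,\dots$, and those of the second give $\sigma_0=+1,-1,\dots$. We conclude:

\stmt{Corollary 7}{A pure ghost-free completion exists if and only if $p_2$ is a square and $p_0$ is either a square or $(1-z/m^2)$ times a square, with $m^2>0$. The core then contains at most one scalar.}

Stelle's theory fails this test through $\sigma_2=-1$. The complex ghost models of \cite{MS} fail it through $\nu_2=1$. In particular, the additional commuting spin two field that appears among the bound states postulated in \cite{Oda} cannot be dispensed with.

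\section{Interactions and the Nielsen identity}
\label{inter}

For the models of main interest, the completion can be written in closed nonlinear form. Let $\phi$ be a gauge potential or a metric, and let
\[
S_0[\phi,\psi]=S_g[\phi]+S_m[\phi,\psi],
\]
where $S_g$ is the Maxwell, Yang-Mills or Einstein action without cosmological term. The matter fields $\psi$ are arbitrary. Consider
\begin{equation}
S=S_0+\frac12\int\EE\cdot u\,\EE,\qquad\EE=\frac{\delta S_g}{\delta\phi},
\label{class}
\end{equation}
where $u=u(\phi)$ is a symmetric, local, covariant operator. The LW gauge theories have $\EE^\nu=D_\mu F^{\mu\nu}$ and $u=1/M^2$. Quadratic gravity is also of this form, up to the Gauss-Bonnet term, because $R_{\mu\nu}R^{\mu\nu}$ and $R^2$ are quadratic in the Einstein tensor. Operators $u$ with derivatives give theories of higher order.

Introduce a second potential or metric $B$, together with fields $b,c,\bar c$. Let $s$ act as in (\ref{s}), with $\Phi=\phi$ and $s\psi=0$, and define
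\begin{equation}
\hat S=S_0[B,\psi]+s\int\bar c\cdot\Big(\phi-B+u\,\EE(\phi)-\tfrac12u\,b\Big).
\label{full}
\end{equation}
The difference $\phi-B$ is a tensor, so $\hat S$ is gauge invariant. We fix the gauge by a condition on $B$ alone and include the resulting terms in $S_0$. They are inert under $s$.

\stmt{Theorem 8}{(a) The action (\ref{full}) reduces to (\ref{class}) when $V=B-\phi$, $b'=b-\EE$, $c$ and $\bar c$ vanish. Without matter, this is a consistent truncation.\\
(b) If the massive poles of (\ref{class}) are simple zeros of the determinants of its blocks, the number of partners is the minimal one, $d_j$.\\
(c) Every local $s$-closed expression is an expression in the fields of $S_0[B,\psi]$ plus an $s$-exact one. To all orders of dimensionally regularized perturbation theory, its correlation functions are those of $S_0$. In particular, they do not depend on $u$.}

To prove (a), substitute $B=\phi+V$ and $b=\EE+b'$. The part of $\hat S$ without $c,\bar c$ becomes
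\begin{equation}
S_0[\phi+V,\psi]+\int\Big[\tfrac12\EE\cdot u\,\EE-\EE\cdot V-b'\cdot V-\tfrac12b'\cdot u\,b'\Big].
\label{shifted}
\end{equation}
This equals $S$ at $V=b'=0$. Without matter, the terms linear in $V$ cancel, and no term is linear in $b'$. The remaining terms of $\hat S$ are bilinear in $\bar c,c$, so the truncation is consistent.

For (b), expand about $A=0$ or flat space. Write $\EE=\KK\phi+\dots$, where $\phi$ now denotes the fluctuation, let $u_0$ be the background value of $u$, and put $P=1+u_0\KK$. Since $\KK$ vanishes at zero momentum, $\det P\not\equiv0$. The kinetic operator of $\phi$ in (\ref{class}) is $\KK P$, so its massive poles are the roots of $\det P$. At quadratic order, $V$ and $b'$ decouple from $\phi$, with Lagrangian
\begin{equation}
\tfrac12V\cdot\KK V-b'\cdot V-\tfrac12b'\cdot u_0b' .
\label{partner}
\end{equation}
The determinant of this system is $\pm\det P$, in each spin separately. There is thus one partner for each massive multiplet. A simple zero contributes fully to the core, by (\ref{inv}), so this number is $d_j$. For a gauge group of dimension $N$, the statement applies to each of the $N$ identical components.

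The first assertion of (c) is the doublet theorem \cite{PS}, applied to the pairs $(\phi,c)$ and $(\bar c,b)$. For the second, note that the quadratic part of $\hat S$ is
\begin{equation}
S_0^{(2)}[B,\psi]+\int\Big[b\cdot(P\phi-B)-\tfrac12b\cdot u_0b-\bar c\cdot Pc\Big].
\end{equation}
Here $\phi$ is a multiplier that sets $b$ to zero in the Gaussian integral. The propagators of $B$ and $\psi$ are therefore those of $S_0$. We use the same prescription for the poles of $P^{-1}$ in the commuting and anticommuting propagators. Since $s$ is linear and preserves the quadratic action, Wick's theorem gives $\langle sY\rangle_0=0$ for every polynomial $Y$ in the fields. This is an algebraic identity among Feynman integrands, and dimensional regularization preserves it.

The interaction has the form $S_{0,\rm int}+s\Psi$. For any $s$-closed $\mathcal O$, we have order by order
\begin{equation}
\mathcal O\,e^{iS_{0,\rm int}}\big(e^{is\Psi}-1\big)
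=s\Big[\Psi\sum_{k\ge1}\frac{i^k(s\Psi)^{k-1}}{k!}\,\mathcal O\,e^{iS_{0,\rm int}}\Big].
\end{equation}
The free expectation value of the right side vanishes, so $s\Psi$ can be dropped. Exact terms in $\mathcal O$ drop out for the same reason. This proves the theorem.

For LW electrodynamics, eliminating $b'$ from (\ref{shifted}) gives
\begin{equation}
-\frac14F_{\mu\nu}F^{\mu\nu}+\frac1{2M^2}(\partial_\mu F^{\mu\nu})^2
-\frac14V_{\mu\nu}V^{\mu\nu}+\frac{M^2}2V_\mu V^\mu+\mathcal L_m(A+V,\psi),
\end{equation}
where $V_{\mu\nu}=\partial_\mu V_\nu-\partial_\nu V_\mu$. This is the LW Lagrangian together with an ordinary Proca field of mass $M$. The fields $c_\mu,\bar c_\mu$ obey the Proca equation with the same mass, and they complete the quartet. Moreover,
\begin{equation}
\frac{\partial\hat S}{\partial M^{-2}}=s\int d^4x\;\bar c_\nu\Big(\partial_\mu F^{\mu\nu}-\tfrac12b^\nu\Big).
\end{equation}
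This is the exactness property that the Nielsen-Piguet argument of \cite{FV} requires, and which the LW action alone does not have.

\section{Conclusions}

For tensor fields in four dimensions, the removal of massive higher derivative ghosts by a local BRST symmetry is decided by the two formulas (\ref{inv}). Whatever they do not detect can be put into quartets by anticommuting and auxiliary fields. Whatever they do detect survives every such symmetry, unless partners with the opposite invariants are added. The perfect squares of \cite{Riv} are a special case in which the invariants vanish. The Abelian LW model is a case in which they do not.

Once its single missing partner is supplied, the LW sector is trivial to all orders, and so are its non-Abelian and gravitational counterparts. The ultraviolet improvement does not survive in these completions. By Theorem 8, their observables have exactly the divergences of the two-derivative theory. In particular, they do not provide the regularization suggested in \cite{FV}.

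Our results have limits. Higher derivative spinor fields and multiple poles at $z=0$ are not covered by the criterion. As stressed in \cite{And}, restricting to the cohomology of $s$ is a postulate, since it is not imposed by a gauge invariance. Finally, we do not decide whether strong interactions can produce the partners as bound states. If they do, and the asymptotic fields form a completion in our sense, Theorem 5 fixes the spins and masses that these bound states must include.

\appendix

\section{Spin decomposition of covariant operators}
\label{appA}

We prove Lemma 1. Covariance of a rational operator extends to the connected complex Lorentz group $SO(4,\mathbb C)$. This group contains $-1$, which acts on tensors as $\epsilon=(-1)^{\rm rank}$. Hence $O(\tau)$ commutes with rotations and satisfies
\begin{equation}
O(-\tau)=\epsilon\,O(\tau)\,\epsilon .
\label{strong}
\end{equation}
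The only real matrices commuting with rotations on $D_j$ are scalars, so $O(\tau)$ reduces to matrices on the spaces $E_j$. Since $T(-\tau)=\epsilon T(\tau)$, the blocks (\ref{blocks}) are even in $\tau$. They are thus Laurent polynomials in $z$. The rules for products and adjoints follow by substitution in (\ref{blocks}).

Conversely, given the blocks, define $O(\tau)$ by (\ref{blocks}). It commutes with rotations and obeys (\ref{strong}). Every complex vector $\xi$ with $\xi^2\neq0$ can be written as $g\,(\tau,0,0,0)$ with $g\in SO(4,\mathbb C)$. The only ambiguities are $g\to gh$, with $h\in SO(3,\mathbb C)$, and $(g,\tau)\to(-g,-\tau)$. Therefore
\[
O(\xi)=g\,O(\tau)\,g^{-1}
\]
is well defined, and it is the only covariant extension. The map $(g,\tau)\mapsto\xi$ is a surjective submersion of smooth varieties, so $O(\xi)$ is a regular function on $\{\xi^2\neq0\}$. Such a function is a polynomial divided by a power of $\xi^2$. Its coefficients are real, because it is real for real timelike $\xi$. The proof for bilinear forms is the same, with the dual representation on the left.

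\section{Stable triviality}
\label{appB}

Equivariant vector bundles over a representation of a reductive group need not be trivial \cite{Schwarz}, but they are stably trivial \cite{BH}. We include a proof of the real version used in (\ref{stable}).

Being finitely generated, $\PP$ lies in $\delta^{-k}\R\otimes E$ for some $k$. It is thus a union of finite dimensional tensor representations, and these are completely reducible. Choose one that generates $\PP$, and another that generates the relations. This presents $\PP$ as the cokernel of a covariant polynomial matrix.

Make that matrix homogeneous with an additional Lorentz scalar variable $t$. Its cokernel is a graded module over $\R[t]$. By Hilbert's syzygy theorem, the minimal graded free resolution of this module is finite. It can be chosen covariant: at each stage, take as generators a Lorentz invariant graded complement to the submodule obtained by multiplying with $\partial_\mu$ and $t$. Setting $t=1$ is an exact operation, since it amounts to inverting $t$ and taking degree zero. We obtain a covariant exact sequence
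\begin{equation}
0\to\R\otimes E^{(n)}\to\dots\to\R\otimes E^{(0)}\to\PP\to0 .
\end{equation}

A covariant surjection $\mathcal F\to\PP$ has a covariant section. Indeed, projectivity makes ${\rm Hom}_\R(\PP,\mathcal F)\to{\rm Hom}_\R(\PP,\PP)$ surjective. Both spaces are unions of finite dimensional representations, so complete reducibility gives an invariant preimage of the identity. The kernel of the surjection is again projective, and the argument can be repeated along the sequence. The whole sequence splits, which gives (\ref{stable}) with
\[
E_y=\bigoplus_{i\ \rm odd}E^{(i)},\qquad \tilde E=\bigoplus_{i\ \rm even}E^{(i)} .
\]

\section{Local actions for a single multiplet}
\label{appC}

For positive $\lambda$, local actions that propagate only one multiplet were constructed by Singh and Hagen \cite{SH}. Theorem 4 gives them for every $\lambda\neq0$.

Let $E$ be the symmetric traceless tensors of rank $j$, which contain spin $j$ exactly once. Let $\eta$ be their constant invariant form. By Lemma 1, the projector $\Pi_j$ on spin $j$ has coefficients in $\R'$, so $z^n\Pi_j$ is local for some $n\ge1$. Put
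\[
r=1-z/\lambda\quad(\lambda\ {\rm real}),\qquad r=(1-z/\lambda)(1-z/\bar\lambda)\quad(\lambda\ {\rm nonreal}).
\]
Let $g$ be the Taylor polynomial of $r^{-1/2}$ at $z=0$, of degree $n-1$. Then $rg^2-1$ is divisible by $z^n$, and
\begin{equation}
K=\pm\,\eta\,\big[1+(rg^2-1)\Pi_j\big]
\end{equation}
is local, self-adjoint and invertible on the light cone. Up to a constant and a power of $z$, its block of spin $j$ is $rg^2$. Its other blocks have no nonzero roots.

The factor $g^2$ does not affect the invariants. For real $\lambda$, the only nonzero invariant is thus $\sigma_j(\lambda)=\pm1$, with a sign that we can choose. For nonreal $\lambda$, it is $\nu_j(\lambda)=1$. The operator $H$ of Theorem 4 then has no massless modes, and its massive spectrum is exactly the required multiplet or conjugate pair. Taking direct sums shows also that every finite assignment of the invariants $\sigma_j,\nu_j$ is realized by a local action.

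\begin{thebibliography}{99}
\bibitem{Pod} B.~Podolsky, Phys. Rev. {\bf 62} (1942) 68.
\bibitem{LW} T.~D.~Lee and G.~C.~Wick, Nucl. Phys. B {\bf 9} (1969) 209; Phys. Rev. D {\bf 2} (1970) 1033.
\bibitem{Stelle} K.~S.~Stelle, Phys. Rev. D {\bf 16} (1977) 953.
\bibitem{GOW} B.~Grinstein, D.~O'Connell and M.~B.~Wise, Phys. Rev. D {\bf 77} (2008) 025012.
\bibitem{MS} L.~Modesto and I.~L.~Shapiro, \emph{Superrenormalizable quantum gravity with complex ghosts}, arXiv:1512.07600.
\bibitem{CLOP} R.~E.~Cutkosky, P.~V.~Landshoff, D.~I.~Olive and J.~C.~Polkinghorne, Nucl. Phys. B {\bf 12} (1969) 281.
\bibitem{AP} D.~Anselmi and M.~Piva, JHEP {\bf 06} (2017) 066.
\bibitem{KO} T.~Kugo and I.~Ojima, Prog. Theor. Phys. Suppl. {\bf 66} (1979) 1.
\bibitem{Riv} V.~O.~Rivelles, \emph{Triviality of higher derivative theories}, arXiv:hep-th/0304073.
\bibitem{KMP} Y.-W.~Kim, Y.~S.~Myung and Y.-J.~Park, \emph{BRST quantization of a sixth-order derivative scalar field theory}, arXiv:1305.7312.
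\bibitem{And} K.~Andrzejewski, J.~Gonera, P.~Machalski and K.~Bolonek-Laso\'n, \emph{On the triviality of higher derivative theories}, arXiv:1110.0672.
\bibitem{KK} S.~Kawasaki and K.~Kimura, Prog. Theor. Phys. {\bf 65} (1981) 1767.
\bibitem{Oda} I.~Oda, \emph{Confinement of massive ghost in quadratic gravity}, arXiv:2605.01966; see also arXiv:2608.26085.
\bibitem{FV} D.~Fiorentini and V.~J.~Vasquez Otoya, \emph{About the triviality of the higher derivative sector in the Abelian Lee-Wick model}, arXiv:1605.09339.
\bibitem{NP} N.~K.~Nielsen, Nucl. Phys. B {\bf 101} (1975) 173; O.~Piguet and K.~Sibold, Nucl. Phys. B {\bf 253} (1985) 517.
\bibitem{Thibes} R.~Thibes, \emph{Reduced order Podolsky model}, arXiv:1606.09319.
\bibitem{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric Bilinear Forms}, Springer (1973).
\bibitem{GLR} I.~Gohberg, P.~Lancaster and L.~Rodman, \emph{Matrix Polynomials}, Academic Press (1982).
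\bibitem{ET} J.~Alfaro and P.~H.~Damgaard, Annals Phys. {\bf 202} (1990) 398; A.~A.~Slavnov, Phys. Lett. B {\bf 258} (1991) 391; R.~Ferrari, M.~Picariello and A.~Quadri, arXiv:hep-th/0203200.
\bibitem{BH} H.~Bass and W.~Haboush, Comm. Algebra {\bf 15} (1987) 181.
\bibitem{SvN} E.~Sezgin and P.~van Nieuwenhuizen, Phys. Rev. D {\bf 21} (1980) 3269.
\bibitem{PS} O.~Piguet and S.~P.~Sorella, \emph{Algebraic Renormalization}, Springer (1995).
\bibitem{Schwarz} G.~W.~Schwarz, C. R. Acad. Sci. Paris S\'er. I {\bf 309} (1989) 89.
\bibitem{SH} L.~P.~S.~Singh and C.~R.~Hagen, Phys. Rev. D {\bf 9} (1974) 898.
\end{thebibliography}

\end{document}
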